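\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\di}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\begin{center}
{\LARGE\bf Mirror symmetry for $\PP^1$ with any number of orbifold points, coupled tri-polynomials and Dubrovin's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We construct a Landau-Ginzburg mirror of the orbifold projective line $\PP^1_{a_1,\ldots,a_n}$, with no restriction on the number or the orders of the orbifold points. It is a function on a smooth toric variety, obtained by coupling $n-2$ tri-polynomials. We show that it has a canonical primitive form, whose Frobenius manifold is isomorphic to the big orbifold quantum cohomology near the large radius limit. We then compute the monodromy data and prove the refined Dubrovin conjecture (Gamma conjecture II) for all these orbifolds. Finally, in the non-Fano cases, we identify the intersection form of the vanishing cycles of the mirror with the symmetrized Euler form.
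\end{abstract}

\section*{Introduction}

Mirror symmetry predicts that the Frobenius manifold of quantum cohomology can be recovered from a holomorphic function, through K. Saito's theory of primitive forms (\cite{Sa}). Dubrovin's conjecture (\cite{D1}) predicts that its monodromy data can be recovered from the derived category. A basic test for both is the projective line $\PP^1_\ba$ with orbifold points of orders $\ba=(a_1,\ldots,a_n)$. It is Fano, elliptic or of general type according to the sign of
$$\chi_\ba=2-\sum_{i=1}^n\Big(1-\frac1{a_i}\Big).$$

After the work of Milanov and Tseng on two orbifold points (\cite{MT}), Rossi (\cite{R}) identified $QH^*_{\mathrm{orb}}(\PP^1_\ba)$, for $n=3$ and $\chi_\ba>0$, with the space of tri-polynomials $-xyz+P_1(x)+P_2(y)+P_3(z)$; see also \cite{IST}. The theorem was extended to $n=3$, $\chi_\ba=0$ in \cite{SatT},\cite{MR},\cite{MS}, and to $n=3$, $\chi_\ba<0$ by Shiraishi and Takahashi (\cite{ShT}). A Floer theoretic ring isomorphism for $n=3$ is in \cite{ACHL}.

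Less is known for $n\ge4$. Shiraishi (\cite{Sh}) characterized the potential by the WDVV equations, and Ke (\cite{K}) proved generic semisimplicity. Basalaev and Takahashi (\cite{BT}) proved a mirror theorem for the tuples $\ba$ that come from a tri-polynomial with a symmetry group. These tuples contain at most three distinct orders, and the Frobenius structure on the mirror side is defined by axioms.

\vspace{0.5cm}

In this paper we treat every $\ba$. We allow $a_i=1$, so we may assume $n\ge3$. Let $P_i(\xi)=\xi^{a_i}+\sum_{j=1}^{a_i-1}t_{i,j}\xi^j$, and consider the \emph{coupled tri-polynomial}
\begin{equation}\label{F}
F=t_0-\sum_{k=2}^{n-1}x_ky_kz_k+P_1(x_2\cdots x_{n-1})+\sum_{k=2}^{n-1}P_k(z_k)+P_n(q\,y_2\cdots y_{n-1}).
\end{equation}
It is a function on a smooth toric quotient $Y=\C^{3(n-2)}/\!/(\C^*)^{n-3}$, which has a natural volume form $\omega$. For $n=3$ it is a tri-polynomial on $\C^3$. For $n\geq4$ its critical locus can contain compact curves.

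\begin{thm}\label{mirror}
Let $a_1,\ldots,a_n$ be arbitrary positive integers. Over a neighbourhood $M$ of the point $t=q=0$, the family (\ref{F}) has a unique primitive form which restricts to $\omega$ along $q=0$. With the Frobenius structure that it defines on $M_\ba=M\setminus\{q=0\}$, there is an isomorphism of analytic Frobenius manifolds
$$M_{\ba}\cong QH^*_{\mathrm{orb}}(\PP^1_{\ba}),$$
where the right-hand side is restricted to a neighbourhood of the large radius limit.
\end{thm}

The Stokes matrix of $\PP^1_\ba$ was computed for $\chi_\ba>0$ by Iwaki and Takahashi (\cite{IT}), and the $\Gamma$-integral structure was studied in the same range in \cite{MST}; see \cite{Mi} for recent related work on the elliptic cases. Using Theorem \ref{mirror} we determine the Stokes and central connection matrices in general.

\begin{thm}\label{gamma}
The refined Dubrovin conjecture, that is, Gamma conjecture II of \cite{GGI} with the orbifold $\Gamma$-class of \cite{I1}, holds for every $\PP^1_\ba$.
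\end{thm}

The precise statement is at the beginning of Section \ref{secgamma}. In Section \ref{secvan} we deduce, for $\chi_\ba\le0$, that the vanishing cycles of $F$ realize the lattice $K(\PP^1_\ba)$ with its symmetrized Euler form. We do not prove an equivalence of categories.

\vspace{0.5cm}

Several ingredients come from earlier work. On the open torus, $F$ is a potential of Hori-Vafa type (\cite{HV}). Up to an affine factor, $Y$ is the local model of J. Li's expanded degenerations (\cite{Li}); this choice is suggested by the mirrors of punctured spheres (\cite{AAEKO},\cite{LP}). The formal comparison of connections through an extended $I$-function follows the method of \cite{CCIT2}. The computation of monodromy data in a limit of the Novikov variable is close in spirit to \cite{MX}.

\section{Gromov-Witten invariants of $\PP^1$-orbifolds}

Put $X=\PP^1_\ba$, $m=n-2$ and $\mu=2+\sum(a_i-1)$. The orbifold cohomology $H$ of $X$ has the basis $1$, $\phi_{i,j}$ ($1\le j<a_i$), $p$, of complex degrees $0$, $j/a_i$, $1$. The nonzero pairings are $(1,p)=1$ and $(\phi_{i,j},\phi_{i,a_i-j})=1/a_i$. We write $\tau=\tau_0+\sum\tau_{i,j}\phi_{i,j}+p\log Q$, and we denote by $\bullet$ the quantum product, by $E$ the Euler field and by $\Gr$ the operator $\deg-\frac12$ on $H$. The quantum connection is
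$$\nabla_v=v+\hbar^{-1}v(\tau)\bullet,\qquad \nabla_{\hbar\partial_\hbar}=\hbar\partial_\hbar-\hbar^{-1}E\bullet+\Gr .$$

The next lemma rests on the Hurwitz number formula of \cite{R}, which we rederive from the algebraic degeneration formula.

\begin{lemma}\label{convA}
The quantum product is holomorphic near $\tau_{i,j}=Q=0$.
\end{lemma}
\begin{proof}
The degree zero part of the potential is a polynomial, by homogeneity. In degree $d>0$ it suffices to consider twisted insertions. Degenerate $X$ to a smooth $\PP^1$ with $n$ caps attached at ordinary nodes, each cap carrying one orbifold point, and apply the degeneration formula of \cite{AF}.

Consider a connected rational component in the $i$-th cap, of degree $e\ge1$, with $\ell\ge1$ contact points and insertions $\phi_{i,j_r}$. It contributes only if its virtual dimension $e/a_i+\ell-2+\sum_r(1-j_r/a_i)$ vanishes. Hence $\ell=1$, $e\le a_i$, and these components are counted by finitely many polynomials $B_{i,e}(\tau)$. The central part of the curve is then connected, and it contributes a Hurwitz number.

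So the coefficient of $Q^d$ is a sum over the rational coverings of degree $d$ branched only over the $n$ nodes. Each is weighted by $1/|\mathrm{Aut}|$ and by at most $nd$ factors $B_{i,e}$. Such a covering is determined by a rooted planar map with $nd$ edges, namely the preimage of a circle through the nodes. There are at most $12^{nd}$ of these (\cite{Tu}).
\end{proof}

Let $S(\tau,\hbar)$ be the usual operator of two-point descendants, so that $S1=1+\tau/\hbar+\ldots$ is the $J$-function. It satisfies $v\circ S=S\circ\nabla_v$ and $(S(-\hbar)\phi,S(\hbar)\phi')=(\phi,\phi')$, and $Q^{-p/\hbar}S$ is holomorphic and invertible at $Q=0$ (see \cite{I1}).

Set $\phi_{i,0}=1$ and $t_{i,a_i}=1$, and let $\langle\cdot\rangle$ denote the fractional part. For $\ell\in\frac1{a_i}\mathbb Z$ and $e\in\mathbb Z$ define
$$G_i(\ell)=\frac{\prod_{b\le0,\,\langle b\rangle=\langle\ell\rangle}(p/a_i+b\hbar)}{\prod_{b\le\ell,\,\langle b\rangle=\langle\ell\rangle}(p/a_i+b\hbar)}\,\phi_{i,a_i\langle-\ell\rangle},\qquad
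g_i(e)=\sum_{k_1,\ldots,k_{a_i-1}\ge0}G_i\Big(\frac{e-\sum_j jk_j}{a_i}\Big)\prod_j\frac{t_{i,j}^{k_j}}{k_j!\,\hbar^{k_j}}.$$
Products are orbifold cup products. Since $(p/a_i+\ell\hbar)G_i(\ell)=G_i(\ell-1)$, we have
\begin{equation}\label{grec}
\hbar\,\partial_{t_{i,j}}g_i(e)=g_i(e-j),\qquad \sum_{j=1}^{a_i}j\,t_{i,j}\,g_i(e-j)=(p+e\hbar)\,g_i(e).
\end{equation}
For $\ell<0$ the class $G_i(\ell)$ is a multiple of $p$ or of a twisted class at the $i$-th point. Therefore
\begin{equation}\label{gzero}
G_i(\ell)\,G_j(\ell')=0\qquad\text{if } i\ne j \text{ and } \ell,\ell'<0 .
\end{equation}
To a monomial $\xi^c=\xi_1^{c_1}\cdots\xi_n^{c_n}$ we attach the formal series
$$I[\xi^c]=e^{t_0/\hbar}\sum_{d\ge0}q^{d+p/\hbar}\prod_{b=1}^d(p+b\hbar)^m\prod_{i=1}^ng_i(d-c_i),$$
and we extend $I$ linearly over $\C[t,q,\hbar]$. The map $I$ preserves the grading
\begin{equation}\label{grading}
\deg t_0=\deg\hbar=1,\qquad\deg t_{i,j}=1-\frac j{a_i},\qquad\deg q=\chi_\ba,\qquad\deg\xi_i=\frac1{a_i},
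\end{equation}
where $q^{p/\hbar}$ is given degree $0$.

\begin{prop}\label{cone}
There are unique series $\tau\in p\log q+H[[t,q]]$ and $\Upsilon\in H[\hbar][[t,q]]$, with $\tau-p\log q=0$ and $\Upsilon=1$ at the origin, such that
$$I[1]=S(\tau,\hbar)\Upsilon .$$
Both are homogeneous, $\Upsilon$ of degree $0$. Moreover
$$\Upsilon=1+O(q),\quad \tau_0=t_0+O(q),\quad \tau_{i,j}=t_{i,j}+O(t^2)+O(q),\quad Q=q+O(q^2).$$
\end{prop}
\begin{proof}
Consider the toric stack obtained from $\PP^{n-1}$ by taking the $a_i$-th root of the $i$-th coordinate hyperplane. Its stacky fan has the vectors $a_ie_i$, with $\sum e_i=0$. The preimage of a suitable line is $X$. So $X$ is cut out by $m$ sections of $\OO(1)$, a convex bundle pulled back from the coarse space. Extend the fan by the box elements $je_i$, $1\le j<a_i$. The extended $I$-function of this complete intersection is $\hbar I[1]$.

The mirror theorem for convex complete intersections in toric stacks says that this function lies, after $\hbar\mapsto-\hbar$, on Givental's cone of $X$ (\cite{CCIT1} with \cite[\S2]{I2}; see also \cite{W}). This is the first assertion, and uniqueness implies homogeneity.

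By (\ref{gzero}), the term $d=0$ of $I[1]$ is
\begin{equation}\label{J0}
e^{t_0/\hbar}q^{p/\hbar}\Big(1+\sum_i(g_i(0)-1)\Big).
\end{equation}
Each term of $g_i(0)-1$ is a multiple of $t^k\phi\,\hbar^{-e}$, with $k\ne0$, $\phi\in\{\phi_{i,j},p\}$ and $e=\deg t^k+\deg\phi$. Thus $e>0$, and $e>1$ if $\phi=p$. So (\ref{J0}) has the form $1+\tau/\hbar+O(\hbar^{-2})$, with $\tau$ as stated.
\end{proof}

\section{Space of coupled tri-polynomials}

In this section $k$ runs from $2$ to $n-1$. The torus $\{(\lambda_k):\prod\lambda_k=1\}$ acts on $\C^{3m}$ by $(x_k,y_k,z_k)\mapsto(\lambda_kx_k,\lambda_k^{-1}y_k,z_k)$. Let $Y$ be the quotient of the open set where $(y_k,x_l)\ne(0,0)$ for all $k<l$. Put
$$w_k=x_ky_k,\qquad s_k=w_kz_k,\qquad \xi_1=\prod x_k,\qquad\xi_k=z_k,\qquad\xi_n=q\prod y_k .$$
Then $F=t_0-\sum s_k+\sum P_i(\xi_i)$.

The variety $Y$ has dimension $N=2m+1$. It is covered by $m$ charts $Y_k\cong\C^N$, where $y_l=1$ for $l<k$ and $x_l=1$ for $l>k$. The coordinates of $Y_k$ are $x_k,y_k,z_k$ and $w_l,z_l$ for $l\neq k$, and there $\xi_1=x_k\prod_{l<k}w_l$, $\xi_n=qy_k\prod_{l>k}w_l$. For $q\ne0$, the map $(\xi,w)$ is the standard small toric resolution of $\{\xi_1\xi_n=q\prod w_k\}$. It is proper, and its fibres are points or chains of rational curves. The form
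$$\omega=\frac{\di\xi_1}{\xi_1}\wedge\bigwedge_k\di w_k\wedge\di z_k$$
is, up to sign, the coordinate volume form of each chart. The open torus of $Y$ is
\begin{equation}\label{torus}
T=\{(\xi,s)\in(\C^*)^{n+m}:\ \xi_1\cdots\xi_n=q\,s_2\cdots s_{n-1}\}.
\end{equation}
On $T$, the form $\omega$ is $\pm\prod s_k$ times the standard invariant volume form. So $(T,F,\pm\omega)$ is symmetric under permutations of the pairs $(\xi_i,P_i)$. If we add $\deg s_k=1$ to (\ref{grading}), then $\deg F=1$ and $\deg\omega=m$. We write $E$ also for the Euler field of (\ref{grading}) on the space of parameters.

\vspace{0.5cm}

Let $M$ be a small polydisc around $t=q=0$, which we shrink when needed, and let $\mathbb D$ be the unit disc. We consider $F$ on
$$\pi:\mathcal Y=\{|\xi_i|<1\ \text{for all } i\}\subset M_\ba\times Y\longrightarrow M_\ba .$$
As for cusp singularities, this discards the critical points that escape to infinity when $q\to0$. Let $\partial_\alpha$ run through the $\mu$ vector fields $\partial_{t_0},\partial_{t_{i,j}},q\partial_q$. Then $f_\alpha=\partial_\alpha F$ runs through
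$$1,\qquad \xi_i^j,\qquad s:=\xi_nP_n'(\xi_n).$$
Let $\mathcal J$ be the direct image on $M$ of
\begin{equation}\label{jac}
\OO_{M\times\mathbb D^n}\Big/\Big(\xi_iP_i'(\xi_i)-\xi_jP_j'(\xi_j),\ \ \xi_i\xi_j-q\prod_{l\ne i,j}P_l'(\xi_l)\Big)_{i\ne j},
\end{equation}
and put $u=t_0+\sum P_i(\xi_i)-ms$, which is the class of $E(F)$ in $\mathcal J$. We call $t$ \emph{generic} if the $\mu-2$ critical values of $P_1,\ldots,P_n$ are distinct and nonzero. In that case $\kappa=\prod_i t_{i,1}\ne0$.

\begin{lemma}\label{free}
The $\OO_M$-module $\mathcal J$ is free with basis $f_\alpha$. For generic $t$ and small $q\ne0$, the fibre of (\ref{jac}) consists of the following $\mu$ points, at all of which $s\neq0$.
\begin{itemize}
\item[1)] One point for each critical point $c$ of each $P_i$. As $q\to0$ we have $\xi_i\to c$, $\xi_l\to0$ for $l\neq i$, $s=O(q)$ and $u\to t_0+P_i(c)$.
\item[2)] Two points near $\xi=0$, with $s_\pm=\pm\sqrt{\kappa q}+O(q)$ and $u_\pm=t_0\pm2\sqrt{\kappa q}+O(q)$.
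\end{itemize}
\end{lemma}
\begin{proof}
At $t=q=0$ we get $\C[\xi]/(\xi_i\xi_j,\,a_i\xi_i^{a_i}-a_j\xi_j^{a_j})$. This algebra is supported at $\xi=0$ and spanned by the $f_\alpha$. So for small $M$ the equations have no solution on the boundary of $\mathbb D^n$, the space (\ref{jac}) is finite over $M$, and the $f_\alpha$ generate $\mathcal J$.

Where $s\ne0$, the equations are equivalent to $\xi_lP_l'(\xi_l)=s$ and $s^2=q\prod_lP_l'(\xi_l)$. For small $s$, solve the first ones for $\xi_l(s)$. If all $\xi_l$ are taken near $0$, the last equation gives the points 2). If $\xi_i$ is taken near $c$, it becomes $s\xi_i=q\prod_{l\ne i}P'_l(\xi_l)$ and gives the point 1). So $\mathcal J$ has rank at least $\mu$ on an open set, and there is no relation among the $f_\alpha$.
\end{proof}

The next lemma shows that $\mathcal J$ is the Jacobian algebra of $F$, also where the critical points are not isolated.

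\begin{lemma}\label{koszul}
The relative critical locus of $F$ is proper over $M_\ba$. The sheaves $R^r\pi_*(\Omega^\bullet_{\mathcal Y/M_\ba},\di F\wedge)$ vanish for $r\ne N$, and $f\mapsto f\omega$ identifies $\mathcal J|_{M_\ba}$ with the one for $r=N$.
\end{lemma}
\begin{proof}
We first replace $P_i'(\xi_i)$ by independent variables $\eta_i$. On $\C^*_q\times Y\times\C^n_\eta$, let $\mathcal K$ be the Koszul complex of the relative $1$-form $\sum\eta_i\di\xi_i-\sum\di s_k$, and let $\tilde L$ be its zero scheme. In the chart $Y_k$, all equations but two eliminate $w_l=\eta_l$, $z_l$ (for $l\ne k$) and $\eta_k=x_ky_k$. The other two are
$$y_kz_k=\eta_1\cdots\eta_{k-1},\qquad x_kz_k=q\,\eta_{k+1}\cdots\eta_n .$$
The locus $z_k\ne0$ is smooth and irreducible of dimension $n+1$, and the locus $z_k=0$ has dimension $n$. Hence $\tilde L$ is an integral local complete intersection of the expected dimension, and $\mathcal K$ resolves $\OO_{\tilde L}$.

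Let $g=(q,\xi,\eta)$. Since $w_k=\eta_k$ on $\tilde L$, the map $g|_{\tilde L}$ is proper. It maps the open set $\prod\eta_i\ne0$ isomorphically onto the torus
$$\{\xi_i\eta_i=s,\quad s^2=q\,\eta_1\cdots\eta_n\},$$
which has coordinates $(s,\eta)$. Let $L=g(\tilde L)$ be the closure of this torus.

We claim that $\C[L]$ is spanned by the monomials $s^e\eta^c$ with $e+c_i+c_j\ge0$ for all $i\ne j$. These inequalities hold for $q^{\pm1},\xi_i,\eta_i$. Conversely, take such a monomial with, say, $c_1\le c_2\le\ldots\le c_n$. After multiplying by a power of $q$ we have $c_2=0$. The monomial is then $\xi_1^e\eta_1^{e+c_1}\prod_{j\ge3}\eta_j^{c_j}$, with nonnegative exponents. This proves the claim. So $L$ is a normal toric variety, hence Cohen-Macaulay (\cite{Ho}), and $g_*\OO_{\tilde L}=\OO_L$.

The variety $\C^*\times Y\times\C^n$ is proper over an affine toric variety, with fibres of dimension at most one. Its coherent cohomology therefore vanishes in degrees $\ge2$, and $H^1(\OO)=0$ because toric singularities are rational. It follows that $H^{>0}(\OO_{\tilde L})=0$. Thus $Rg_*\mathcal K=\OO_L$, and by properness this also holds analytically, with the parameters $t$ added.

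Contraction with $\omega$ identifies the complex in the statement, shifted by $N$, with the restriction of $\mathcal K$ to $\eta_i=P_i'(\xi_i)$. By the projection formula, its direct image under $g$ is the Koszul complex of the $n$ functions $\eta_i-P_i'(\xi_i)$ on $L\times\C^{\mu-1}_t$. The relations $\xi_i\eta_i=\xi_j\eta_j$ and $\xi_i\xi_j=q\prod_{l\ne i,j}\eta_l$ hold on $L$. So over $M_\ba\times\mathbb D^n$ the zero scheme of these $n$ functions is a closed subspace of (\ref{jac}). It is finite over $M_\ba$, which gives the properness of the critical locus. It also has codimension $n$, so the functions form a regular sequence.

Hence the only nonzero direct image is a quotient of $\mathcal J|_{M_\ba}$. The points of Lemma \ref{free} lie on $L$, so the kernel vanishes on an open set. Since $\mathcal J$ is free, the kernel is zero.
\end{proof}

Define the Brieskorn lattice
$$\mathcal H=\varprojlim_r R^N\pi_*\big(\Omega^\bullet_{\mathcal Y/M_\ba}[\hbar]/\hbar^r,\ \hbar\di+\di F\wedge\big),$$
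and write $[f]$ for the class of $f\omega$. By Lemma \ref{koszul} and induction on $r$, it is a free $\OO[[\hbar]]$-module with basis $[f_\alpha]$. The Gauss-Manin connection is induced by $\hbar\nabla_v=\hbar v+v(F)$ and, on $j$-forms, by $\hbar\nabla_{\hbar\partial_\hbar}=\hbar^2\partial_\hbar-F+(N/2-j)\hbar$. In particular $[f_\alpha]=\hbar\nabla_{\partial_\alpha}[1]$.

Let $\Sigma\subset M$ be the hypersurface where $s$ is not invertible in $\mathcal J$ or $u$ has a multiple eigenvalue. It contains $\{q=0\}$. Off $\Sigma$, the function $F$ has $\mu$ nondegenerate critical points $c$, all in $T$, with distinct critical values $u_c$. Let $\Delta_c$ be $(-1)^m$ times the Hessian at $c$ with respect to $\omega$. In logarithmic coordinates, (\ref{torus}) is a hyperplane and the ambient Hessian is diagonal. This gives
$$\Delta_c=s^{-m}\,h_1\cdots h_n\Big(\sum_i\frac1{h_i}-\frac ms\Big),\qquad h_i=(\xi_i\partial_{\xi_i})^2P_i .$$
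If $\xi_l\to0$ and $t_{l,1}\neq0$, then $h_l/s\to1$. So for the two kinds of points in Lemma \ref{free}, as $q\to0$,
\begin{equation}\label{hess}
\Delta_c\to c^2P_i''(c),\qquad\Delta_\pm\sim2s_\pm .
\end{equation}
The stationary phase expansion of $\int e^{F/\hbar}f\omega$ at $c$ is a constant times $\hbar^{N/2}e^{u_c/\hbar}\Phi_c[f]$, where $\Phi_c[f]=f(c)\Delta_c^{-1/2}+O(\hbar)$. Locally on $M\setminus\Sigma$ we get an isomorphism $\Phi:\mathcal H\to\OO[[\hbar]]^\mu$. It transforms $\nabla$ into $\di+\di(U/\hbar)$, with $U=\mathrm{diag}(u_c)$. The higher residue pairing, in our normalization, is
$$K(\sigma,\sigma')=\sum_c\Phi_c(\sigma)(-\hbar)\,\Phi_c(\sigma')(\hbar).$$
We will see that it extends across $\Sigma$. Since $\deg\omega-N/2=-1/2$, we also have
\begin{equation}\label{hom}
(\nabla_{\hbar\partial_\hbar}+\nabla_E)[f_\alpha]=(\deg f_\alpha-\tfrac12)[f_\alpha].
\end{equation}

\begin{lemma}\label{relations}
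Let $D_i=\hbar\partial_{\xi_i}+P_i'(\xi_i)$. For $f\in\OO(M\times\mathbb D^n)[\hbar]$ and $i\ne j$,
\begin{equation}\label{rel}
[\xi_iD_if]=[\xi_jD_jf],\qquad[\xi_i\xi_jf]=q\Big[\prod_{l\ne i,j}D_l\,f\Big].
\end{equation}
Moreover $[f]=\sum C_\alpha(f)[f_\alpha]$, with coefficients $C_\alpha(f)\in\OO(M)[[\hbar]]$ that are regular along $q=0$.
\end{lemma}
\begin{proof}
Since $\mathcal H$ is free, it is enough to check (\ref{rel}) after applying $\Phi$, hence modulo exact forms on $T$. By symmetry we may take $(i,j)=(1,n)$. In the coordinates $(\xi_1,w,z)$, the vector fields $\xi_1\partial_{\xi_1}$ and $\partial_{z_k}$ preserve $\omega$. Integration by parts along the first gives the first relation. Along $\partial_{z_k}$ it replaces $w_k$ by $D_k$. This gives the second relation, because $\xi_1\xi_n=q\prod w_k$.

By Lemma \ref{free} and Cartan's Theorem B, a holomorphic function on $M\times\mathbb D^n$ is an $\OO(M)$-combination of the $f_\alpha$ plus a combination of the generators of the ideal in (\ref{jac}). By (\ref{rel}), the class of the second summand is $\hbar[f']$ with $f'\in\OO(M\times\mathbb D^n)[\hbar]$. Now iterate.
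\end{proof}

We extend $\mathcal H$ to $M$ as the free module on the $[f_\alpha]$. By the lemma, the operators $\hbar\nabla_{\partial_\alpha}$ act on it. Following \cite{Sa},\cite{SaT}, a section $\zeta$ is a \emph{primitive form} if:
\begin{itemize}
\item[i)] the $\hbar\nabla_{\partial_\alpha}\zeta$ form a basis, $\hbar\nabla_{\partial_{t_0}}\zeta=\zeta$ and $(\nabla_{\hbar\partial_\hbar}+\nabla_E)\zeta=-\zeta/2$;
\item[ii)] in this basis $K$ is independent of $\hbar$, and the matrices of $\nabla_{\partial_\alpha}$ and $\nabla_{\hbar\partial_\hbar}$ have the form $B_0+B_1/\hbar$ with $B_0,B_1$ independent of $\hbar$.
\end{itemize}
A primitive form makes $M_\ba$ a Frobenius manifold. The product is induced from $\mathcal J$ by $v\mapsto v(F)$, the metric is $K(\hbar\nabla_v\zeta,\hbar\nabla_{v'}\zeta)$, the unity is $\partial_{t_0}$ and the Euler field is $E$.

\section{The mirror theorem}

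In this section we prove Theorem \ref{mirror}. We identify the two connections formally, then prove convergence, and finally compare the pairings. Pull back the quantum connection by the map $\tau(t,q)$ of Proposition \ref{cone}, and define a $\C[[t,q]][[\hbar]]$-linear map $\Theta$ by
$$\Theta[f_\alpha]=\hbar\nabla_{\partial_\alpha}\Upsilon .$$
At the origin it sends $[1],[\xi_i^j],[s]$ to $1,\phi_{i,j},p$, so it is invertible.

\begin{lemma}\label{formal}
The map $\Theta$ intertwines the Gauss-Manin and the quantum connection, and $\Theta[1]=\Upsilon$.
\end{lemma}
\begin{proof}
We first check that $I$ satisfies the relations (\ref{rel}). By (\ref{grec}), applying $\xi_iD_i$ to $\xi^c$ multiplies the $d$-th term of $I[\xi^c]$ by $p+d\hbar$, which does not depend on $i$. Applying $D_l$ replaces $g_l(d-c_l)$ by $(p+(d+1)\hbar)\,g_l(d+1-c_l)$. Hence $qI[\prod_{l\ne i,j}D_l\,\xi^c]$ is the sum of the terms $d\ge1$ of $I[\xi_i\xi_j\xi^c]$. The term $d=0$ vanishes by (\ref{gzero}).

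The same formulas show that $\hbar\partial_{t_0}$, $\hbar\partial_{t_{i,j}}$, $\hbar q\partial_q$ act on $I[\xi^c]$ by applying $1$, $\xi_i^j$, $\xi_nD_n$ to $\xi^c$. This is also how $\hbar\nabla_{\partial_\alpha}$ acts on $[\xi^c]$. In particular $\Theta[f_\alpha]=S^{-1}I[f_\alpha]$.

Modulo (\ref{rel}), every $f\in\C[t,q,\hbar,\xi]$ is a $\C[t,q,\hbar]$-combination of the $f_\alpha$ plus $q$ times a polynomial. Indeed, the second relation deals with the multiples of $\xi_i\xi_j$. The first, applied to $\xi_i^e$, reduces $\xi_i^{a_i+e}$ to lower powers of $\xi_i$ and such multiples if $e>0$, and to lower powers and $s$ if $e=0$. This reduction is valid both for $[f]$ and for $I[f]$, and we can iterate it to any order in $q$. By Lemma \ref{relations}, the Taylor series of $C_\alpha(f)$ therefore lies in $\C[t,\hbar][[q]]$, and $I[f]=\sum C_\alpha(f)I[f_\alpha]$.

Thus $\Theta[f]=S^{-1}I[f]$ for all polynomials $f$, and $\Theta$ commutes with the $\nabla_{\partial_\alpha}$. It commutes with $\nabla_{\hbar\partial_\hbar}$ by (\ref{hom}) and the homogeneity of $\tau$ and $\Upsilon$.
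\end{proof}

Write $\Theta=\sum\Theta_k\hbar^k$ and $\Upsilon=\sum\Upsilon_k\hbar^k$, and define $\iota(f_\alpha)=\partial_\alpha\tau$. Modulo $\hbar$ the lemma gives $\Theta_0(ff')=\iota(f)\bullet\Theta_0(f')$. Since $\Theta_0$ is invertible, $\iota$ is an isomorphism of algebras. Moreover $\Theta_0(f)=\iota(f)\bullet\Upsilon_0$ and $\iota(u)=E$.

When $\chi_\ba<0$ the series $I[1]$ diverges, so convergence needs an argument.

\begin{lemma}\label{conv}
The map $(t,q)\mapsto(\tau_0,\tau_{i,j},Q)$ and all the $\Theta_k$ are holomorphic on a common neighbourhood of the origin.
\end{lemma}
\begin{proof}
We use the following consequence of Artin approximation (\cite{Ar}). Suppose that $w\in\C[[t,q]]^r$ solves $r$ analytic equations $R(t,q,w)=0$, and that $\det\partial_wR(t,q,w)$ is a nonzero series. Then $w$ converges. Indeed, let $w'$ be a convergent solution that agrees with $w$ to high order. Then $0=R(w')-R(w)=B\cdot(w'-w)$, where $B$ agrees with $\partial_wR$ to high order. So $\det B\ne0$ and $w'=w$.

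The characteristic polynomial of $E\bullet$ at $\tau(t,q)$ equals that of $u$ on $\mathcal J$. By Lemmas \ref{convA} and \ref{free}, these are $\mu$ analytic equations for $(\tau_0,\tau_{i,j},Q)$. Off $\Sigma$, the $u_c$ are distinct and the matrix $\partial_\alpha u_c=f_\alpha(c)$ is invertible. So the coefficients of the characteristic polynomial have nonzero Jacobian with respect to $(t,q)$. By the chain rule the criterion applies, and the map converges. We shrink $M$ so that it is an open embedding.

Off $\Sigma$ the quantum product is now semisimple. Let $e_c$ be the idempotents of $\mathcal J$, and $\Psi_c$ the multiple of $\iota(e_c)$ with $(\Psi_c,\Psi_c)=1$, defined up to sign. By \cite{D2},\cite{G}, there is a unique gauge transformation $\Phi'$, a power series in $\hbar$ with $\Phi'_c(\phi)=(\phi,\Psi_c)+O(\hbar)$, that takes the quantum connection to $\di+\di(U/\hbar)$. Its coefficients are given by a rational recursion in the $u_c$ and $\Psi_c$, and
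\begin{equation}\label{unitary}
\sum_c\Phi'_c(\phi)(-\hbar)\,\Phi'_c(\phi')(\hbar)=(\phi,\phi').
\end{equation}
The coefficients of $\Phi$, $\Phi'$ and their inverses are multivalued holomorphic functions on $M\setminus\Sigma$, algebraic over the field $\mathbb K$ of meromorphic functions on $M$. Embed $\overline{\mathbb K}$ in an algebraic closure of the fraction field of $\C[[t,q]]$, a differential field whose constants are $\C$. Then $\rho=\Phi'\Theta\Phi^{-1}$ commutes with $\di+\di(U/\hbar)$. The equation $\hbar^2\partial_\hbar\rho=[U,\rho]$ forces $\rho$ to be diagonal and independent of $\hbar$. The other equations force it to be constant. Hence
\begin{equation}\label{rho}
\Theta=\Phi'^{-1}\,\mathrm{diag}(\rho_c)\,\Phi,\qquad\rho_c\in\C^* .
\end{equation}

In particular the entries of $\Theta_0$ are algebraic over $\mathbb K$. They converge, by the criterion applied to their minimal polynomials. Shrink $M$ so that $\Theta_0$ is holomorphic on it. Any conjugate of $\Theta$ under $\mathrm{Gal}(\overline{\mathbb K}/\mathbb K)$ is again horizontal, hence of the form (\ref{rho}). It has the same leading term, so it equals $\Theta$. Thus every $\Theta_k$ is meromorphic on $M$, and by (\ref{rho}) its polar set is a union of components of $\Sigma$. Being a formal power series, $\Theta_k$ is holomorphic at the origin. So all the $\Theta_k$ are holomorphic outside those components of $\Sigma$ that miss the origin.
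\end{proof}

\begin{lemma}\label{pairing}
We have $K(\sigma,\sigma')=((\Theta\sigma)(-\hbar),(\Theta\sigma')(\hbar))$. In particular $K$ extends to $M$.
\end{lemma}
\begin{proof}
By (\ref{unitary}) and (\ref{rho}) we must show that $\rho_c^2=1$. Put $\tr(f)=(\iota f,1)$. Applying (\ref{rho}) to $e_c$, modulo $\hbar$, gives
$$\rho_c^2=(\iota^{-1}\Upsilon_0)(c)^2\,\Delta_c\,\tr(e_c).$$
As $M\setminus\Sigma$ is connected, we may compute these constants by fixing a generic $t$ and letting $q\to0$. By Proposition \ref{cone}, at $q=0$ we have $\Upsilon_0=1$, $\tr(s)=1$ and $\tr(1)=\tr(\xi_i^j)=0$. The algebra at $q=0$ is the product of $\mu-2$ copies of $\C$, on which $s=0$, and of $\C[s]/s^2$, on which each $\xi_l$ is a multiple of $s$.

For a point of the first kind, the idempotent at $q=0$ is
$$e_c=\frac{\xi_i^2P_i'(\xi_i)}{(\xi_i-c)\,c^2P_i''(c)}=\frac{s}{c^2P_i''(c)}+(\text{a combination of }\xi_i^j,\ j<a_i).$$
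So $\tr(e_c)=1/(c^2P_i''(c))$, and $\rho_c^2=1$ by (\ref{hess}).

For the second kind, $e=e_++e_-$ tends to the unity of $\C[s]/s^2$. Hence
$$(s_+-s_-)\,\tr(e_+)=\tr((s-s_-)e)\longrightarrow\tr(s)=1 .$$
Since $\Delta_+\sim s_+-s_-$, we get $\rho_+^2=1$. Likewise $\rho_-^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Put $\zeta=\Theta^{-1}(1)$. Then $\Theta(\hbar\nabla_v\zeta)=v(\tau)$. By Lemmas \ref{formal}--\ref{pairing}, $\zeta$ is a primitive form, and $\tau$ identifies the product, metric, unity and Euler field of $M_\ba$ with those of quantum cohomology. Along $q=0$ we have $\Upsilon=1$, so $\zeta=[1]$.

Let $\zeta'$ be another primitive form with this property, and let $B=\sum B_dq^d$, with $B_0=1$, be the transition matrix between the two bases. The matrices $\Omega,\Omega'$ of $\nabla_{q\partial_q}$ are polynomial in $\hbar^{-1}$. At $q=0$ both equal $\mathsf N/\hbar$, where $\mathsf N$ is the nilpotent matrix of $p\,\cup$. We have
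$$(d+\hbar^{-1}\mathrm{ad}\,\mathsf N)B_d=\sum_{e<d}(B_e\Omega'_{d-e}-\Omega_{d-e}B_e).$$
By induction $B_d$ is polynomial in $\hbar^{-1}$. It is also a power series in $\hbar$, so it is independent of $\hbar$. Thus $\Theta\zeta'$ and all $\hbar\nabla_{\partial_\alpha}\Theta\zeta'$ are independent of $\hbar$. This forces $\Theta\zeta'$ to be constant, hence equal to $1$.
\end{proof}

In particular (\ref{jac}) is a presentation of the big quantum cohomology ring at $\tau(t,q)$.

\begin{example}
If $\chi_\ba>0$, all the variables have positive degree. So $\Upsilon=1$, the primitive form is $\omega$, and the isomorphism extends to all $t$ and $q\neq0$ by homogeneity. For $n=3$ this is the theorem of \cite{R}, up to the sign convention for the residue. If $\chi_\ba=0$, then $\Upsilon$ is a function of $q$, equal to the coefficient of $\hbar^0$ in $I[1]$. For $\PP^1_{2,2,2,2}$ this gives $\zeta=\omega\big/\sum_{k\ge0}\binom{2k}k^2q^{2k}$.
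\end{example}

\begin{rem}
An orbicurve of positive genus contains no nonconstant rational curve. If its orbifold points have orders $\ba$, its even quantum cohomology is therefore the family of Frobenius algebras $(\mathcal J,\tr)|_{q=0}$.
\end{rem}

\section{Monodromy data of $\PP^1$-orbifolds}\label{secgamma}

Let $o_i$ be the $i$-th orbifold point, a divisor of degree $1/a_i$, and let $\gamma$ be Euler's constant. Iritani (\cite{I1}) defines an isomorphism $V\mapsto y_V$ from $K(X)\otimes\C$ to the space of flat sections of the quantum connection. For $V=\OO(\sum k_io_i)$ it reads
$$y_V=\frac{S^{-1}\hbar^{-\Gr}\hbar^{\chi_\ba p}}{\sqrt{2\pi}}\Big(1+(2\pi\ii\deg V-\gamma\chi_\ba)p+\sum_{i,j}\Gamma\big(1-\tfrac j{a_i}\big)e^{-2\pi\ii jk_i/a_i}\phi_{i,j}\Big).$$
It satisfies $(y_V(e^{-\pi\ii}\hbar),y_W(\hbar))=\chi(V,W)$, the Euler form.

Fix a point and a phase $\varphi$ such that the numbers $\mathrm{Im}(e^{-\ii\varphi}u_c)$ are distinct, and order the $u_c$ so that these numbers decrease. There are unique flat sections $y_c$ with
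$$e^{u_c/\hbar}y_c\to\Psi_c\qquad\text{as }\hbar\to0,\quad|\arg\hbar-\varphi|\le\pi/2 .$$
Write $y_c=y_{W_c}$. The matrix $\chi(W_c,W_{c'})$ is upper triangular with ones on the diagonal, and it is the Stokes matrix. The classes $W_c$ determine the central connection matrix. They are locally constant, and they change by mutations and signs when the point and the phase move (\cite{D2}, \cite[\S2]{GGI}).

Theorem \ref{gamma} asserts that \emph{the $W_c$ are the classes of a full exceptional collection in $D^b(X)$}, at every point of $M_\ba$ with distinct $u_c$ and for every such phase. Mutations and shifts preserve full exceptional collections, so it suffices to treat one point and one phase.

\vspace{0.5cm}

We take $\varphi=0$ and $t_0=0$, and we choose small $t_{i,j}$ such that:
\begin{itemize}
\item[(a)] the $\mu-2$ critical values of the $P_i$ have distinct, positive imaginary parts;
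\item[(b)] the coefficients of $x,\ldots,x^{a_i}$ in $\tilde P_i(x)=\ii P_i(e^{-\pi\ii/2a_i}x)$ have positive real part.
\end{itemize}
Generic small perturbations of $(\xi+b_i)^{a_i}-b_i^{a_i}$, with $b_i=\epsilon e^{-\pi\ii/2a_i}$, have these properties. We fix $\tau_0=0$ and $\tau_{i,j}=\tau_{i,j}(t,0)$, and let $Q$ vary near $0$. By Lemma \ref{free}, $E\bullet$ has $\mu-2$ eigenvalues $u_c\to P_i(c)$ and two eigenvalues $u_\pm=\pm2\sqrt{\kappa Q}+O(Q)$, holomorphic in $\sqrt Q$. In the rest of this section, $c$ denotes a point of the first kind.

For small $Q$ on the ray $\sqrt{\kappa Q}\in-\ii\,\mathbb R_{>0}$ we have $\mathrm{Im}\,u_c>\mathrm{Im}\,u_->\mathrm{Im}\,u_+$. So the classes $W_c,W_-,W_+$ are constant along this ray. We compute them through the functions $Z_V=\sqrt{2\pi\hbar}\,(1,y_V)$.

\begin{lemma}\label{charge}
For $V=\OO(\sum k_io_i)$ and $\hbar>0$, up to $O(Q\log Q)$,
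$$Z_V=-\log Q+\chi_\ba(\log\hbar-\gamma)+\sum_i\bigg(\frac{2\pi\ii k_i}{a_i}+\int_0^{e^{2\pi\ii k_i/a_i}\infty}\big(e^{-P_i(\xi)/\hbar}-e^{-\xi^{a_i}/\hbar}\big)\frac{\di\xi}\xi\bigg).$$
This holds for all small $t_{i,j}$, and for other values of $\arg\hbar$ after rotating the rays.
\end{lemma}
\begin{proof}
We have $(1,S^{-1}\phi)=(S(-\hbar)1,\phi)$, and modulo $Q$ the $J$-function is (\ref{J0}). Its term $Q^{-p/\hbar}$ gives everything but the integrals. Consider the term of $g_i(0)$ indexed by $r=(r_j)\ne0$, and put $\lambda=\sum jr_j/a_i$. Whether or not $\lambda$ is an integer, it contributes $\prod_j(-t_{i,j}/\hbar)^{r_j}/r_j!$ times
$$\frac{1}{a_i}\hbar^\lambda\,\Gamma(\lambda)\,e^{2\pi\ii k_i\lambda}=\int_0^{e^{2\pi\ii k_i/a_i}\infty}\xi^{a_i\lambda}e^{-\xi^{a_i}/\hbar}\frac{\di\xi}\xi .$$
Now sum over $r$.
\end{proof}

\begin{lemma}\label{torsion}
The sections $y_c$ extend holomorphically to a disc around $Q=0$, and $e^{u_c/\hbar}y_c\to\Psi_c$ uniformly on it. If $c$ is a critical point of $P_i$, then $W_c=\pm V_c$, where $V_c=\OO(k'o_i)/\OO(ko_i)$ for some $0\le k<k'<a_i$.
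\end{lemma}
\begin{proof}
We use the Laplace transform, as in \cite{BJL}. The eigenvalue $u_c$ is simple, also at $Q=0$. So the system $(\lambda-E\bullet)\,\partial_\lambda\hat y=-\Gr\,\hat y$ has a simple pole at $\lambda=u_c$. Since $(\Psi_c,\Gr\,\Psi_c)=0$, the residue is nilpotent and kills $\Psi_c$. Hence there is a solution holomorphic in $(\lambda,Q)$ with $\hat y(u_c)=\Psi_c$, and it has polynomial growth at infinity. Then
$$y_c=\hbar^{-1}\int_{u_c}^{\infty}\hat y\,e^{-\lambda/\hbar}\,\di\lambda$$
along nearly horizontal rays, which by (a) avoid the other eigenvalues for all small $Q$. This proves the first statement. A class of nonzero rank produces a term in $\log Q$, so $W_c$ has rank $0$.

Let $\Gamma_c$ be the Lefschetz thimble of $P_i$ over $P_i(c)+\mathbb R_{\ge0}$. On it $\mathrm{Im}\,P_i>0$. By (b), it avoids the ray $e^{-\pi\ii/2a_i}\mathbb R_{\ge0}$. In the complement of this ray it joins two distinct directions $2\pi k/a_i$ and $2\pi k'/a_i$ at infinity, with $0\le k<k'<a_i$. Define $V_c$ by these integers. Lemma \ref{charge} gives
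$$Z_{V_c}|_{Q=0}=\int_{\Gamma_c}e^{-P_i(\xi)/\hbar}\,\frac{\di\xi}\xi .$$
The other components of $y_{V_c}$ follow from $(\iota f_\alpha,y_V)=-\hbar\partial_\alpha(1,y_V)$. By stationary phase, for $Q=0$ and $|\arg\hbar|\le\pi/2$,
$$e^{u_c/\hbar}(\iota f_\alpha,y_{V_c})\to\pm f_\alpha(c)\big(c^2P_i''(c)\big)^{-1/2}=\pm(\iota f_\alpha,\Psi_c).$$

For an ordinary point, $y_{\OO_{pt}}$ is a constant multiple of $\hbar^{-1/2}p$ at $Q=0$. The vectors $\Psi_{c'}$ and $p$ are independent. So the $V_{c'}$ and $\OO_{pt}$ form a basis of the classes of rank $0$. Expand $W_c$ in this basis. By (a), each term other than $V_c$ would make $e^{u_c/\hbar}y_c$ unbounded on one of the rays $\arg\hbar=\pm\pi/2$. Hence $W_c=\pm V_c$.
\end{proof}

\begin{lemma}\label{bundles}
For a suitable branch of $\log Q$ we have $W_+=\pm\OO$ and $W_-=\pm\OO(-1)$, where $\OO(-1)$ is pulled back from the coarse space $\PP^1$.
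\end{lemma}
\begin{proof}
The direct image of $V_c$ on $\PP^1$ is zero. So the plane $\{W:\chi(W,V_c)=0\text{ for all }c\}$ is spanned by $\OO$ and $\OO_{pt}$. It contains $W_\pm$. For $W$ in this plane we derive a differential equation for $Z_W$, and show that it degenerates to Bessel's equation. Throughout, $\arg\hbar=-\pi/2$ and $\vartheta=Q\partial_Q$.

\emph{The equation.} The vector $y_W(\hbar)$ lies in the plane $B(Q,\hbar)\subset H$ orthogonal to all $y_c(e^{\pi\ii}\hbar)$. By Lemma \ref{torsion}, this plane is holomorphic in $Q$ near $0$. As $\hbar\to0$ it tends uniformly to the orthogonal complement $B(Q,0)$ of the $\Psi_c$. On $B(0,0)=\iota(\C[s]/s^2)$ the linear forms $(1,\cdot)$ and $(p,\cdot)$ are independent. Also, $p\bullet p$ is divisible by $Q$. So for small $Q$ and $\hbar$
$$(p\bullet p,\cdot)=\kappa Q\,\alpha\,(1,\cdot)+\kappa Q\,\beta\,(p,\cdot)\qquad\text{on }B(Q,\hbar),$$
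where $\alpha,\beta$ are holomorphic in $Q$ and continuous up to $\hbar=0$. On $\Psi_\pm$ the operator $p\bullet$ has eigenvalues $p_\pm=\vartheta u_\pm\sim\pm\sqrt{\kappa Q}$, so $\alpha(0,0)=1$. Put $x=\sqrt{\kappa Q}/\hbar$, which is positive on our ray. Flatness of $y_W$ gives
\begin{equation}\label{bessel}
\vartheta^2Z=x^2\alpha Z-\hbar x^2\beta\,\vartheta Z,\qquad\vartheta=\tfrac12x\partial_x .
\end{equation}
As $\hbar\to0$ this tends to $\vartheta^2Z=x^2Z$, locally uniformly in $x^2\in\C$.

\emph{Behaviour at $x=0$.} With $r=|\hbar|$, the $i$-th integral in Lemma \ref{charge} for $V=\OO$ is
$$\int_0^\infty\big(e^{-\tilde P_i(v)/r}-e^{-v^{a_i}/r}\big)\frac{\di v}v=\Big(1-\frac1{a_i}\Big)(\log r-\gamma)-\log\tilde P_i'(0)+o(1).$$
Indeed, after the substitution $v\mapsto rv$, condition (b) and dominated convergence allow us to replace $\tilde P_i$ by its linear term. Sum over $i$, using $\tilde P_i'(0)=e^{\pi\ii(1-1/a_i)/2}t_{i,1}$. For the right branch of $\log Q$ we find, as $x\to0$,
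$$Z_\OO=-2\log x-2\gamma+\varepsilon(\hbar)+O(x^2\log x),\qquad Z_{\OO_{pt}}=2\pi\ii+O(x^2),$$
where $\varepsilon(\hbar)\to0$ as $\hbar\to0$. Solutions of (\ref{bessel}) normalized at the regular singular point $x=0$ depend continuously on the coefficients. Hence, in terms of modified Bessel functions,
\begin{equation}\label{limit}
Z_\OO\to2K_0(2x),\qquad Z_{\OO_{pt}}\to2\pi\ii\, I_0(2x)\qquad(\hbar\to0),
\end{equation}
together with their derivatives, for each fixed $x>0$.

\emph{Behaviour for large $x$.} Let $Z=Z_{W_+}$ and $R=-\vartheta Z/(xZ)$. By (\ref{bessel}),
$$\frac12\frac{\di R}{\di x}=R^2-1+\Big(1-\alpha-\sqrt{\kappa Q}\,\beta R-\frac R{2x}\Big).$$
Fix a small $Q_1$ on the ray. For $|Q|\le|Q_1|$, $x\ge4$ and small $\hbar$, the bracket has modulus less than $1/2$ on the disc $|R-1|\le1/2$. On the boundary of this disc, $\mathrm{Re}\big(\overline{(R-1)}(R^2-1)\big)\ge3/8$. So the disc is invariant as $x$ decreases. At $Q=Q_1$, the asymptotics of $y_+$ give $R\to p_+/\sqrt{\kappa Q_1}$ as $\hbar\to0$, and this number is close to $1$. Therefore, for small $\hbar$,
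$$|\vartheta Z+xZ|\le\tfrac12x|Z|\qquad\text{for }4\le x\le\sqrt{\kappa Q_1}/\hbar .$$

Write $W_+=\nu\OO+\nu'\OO_{pt}$. By (\ref{limit}), the function $2\nu K_0(2x)+2\pi\ii\nu'I_0(2x)$ satisfies the same inequality for all $x\ge4$. If $\nu'\ne0$, its ratio $R$ tends to $-1$ as $x\to\infty$, a contradiction. So $\nu'=0$, and $\chi(W_+,W_+)=1$ gives $\nu=\pm1$. Finally, $\chi(W_+,W_-)=0$ and $\chi(W_-,W_-)=1$ give $W_-=\pm\OO(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
We show that the $V_c$ in their order, followed by $\OO(-1)$ and $\OO$, form a full exceptional collection. Let $\mathcal T_i$ be the category of sheaves whose composition factors are among the $\OO(ko_i)/\OO((k-1)o_i)$, $1\le k<a_i$. It is the category of representations of a quiver of type $A_{a_i-1}$, and the $V_c$ supported at $o_i$ are $a_i-1$ of its indecomposable objects.

For a Dynkin quiver, indecomposables are exceptional, and between two of them $\mathrm{Hom}$ and $\mathrm{Ext}^1$ cannot both be nonzero. The triangularity of $\chi$ therefore shows that these $V_c$ form an exceptional sequence. It has maximal length, so it generates $\mathcal T_i$ (\cite{CB}). Sheaves with different supports are orthogonal, and $\mathrm{Ext}^*(\OO(l),V_c)=0$ for all $l$. So the whole collection is exceptional. It generates $\OO(1)$ and all $\OO(ko_i)$ with $0\le k<a_i$, and these generate $D^b(X)$ (\cite{GL}).
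\end{proof}

\section{Vanishing cycles of coupled tri-polynomials}\label{secvan}

Assume $\chi_\ba\le0$ and fix a small $q\ne0$. At $t=0$ the algebra (\ref{jac}) is supported at $\xi=0$. Otherwise the scaling $\xi_i\mapsto r^{1/a_i}\xi_i$, $q\mapsto r^{\chi_\ba}q$, with $r\ge1$, would produce a solution on the boundary of $\mathbb D^n$. So the critical locus lies in one fibre of the proper map $(\xi,w)$, and $F$ vanishes there.

Let $\mathcal B\subset Y$ be the preimage of a small closed ball around the corresponding point. As for an isolated singularity, the level sets of $F$ over a small disc $|\lambda|\le\delta$ are transverse to $\partial\mathcal B$, and this persists for small $t$. Choose such a $t$ with $(t,q)\notin\Sigma$ and with distinct $\mathrm{Im}\,u_c$. Here $c$ runs again over all $\mu$ critical points. Join each $u_c$ to $\delta$, moving horizontally to the right and then along the right half of the circle $|\lambda|=\delta$. Let $\delta_c\subset\mathcal B\cap F^{-1}(\delta)$ be the vanishing cycles. Let $(W_c)$ be the full exceptional collection given by Theorem \ref{gamma} at this point, for $\varphi=0$.

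\begin{prop}
For suitable orientations, $(-1)^n\,\delta_c\cdot\delta_{c'}=\chi(W_c,W_{c'})+\chi(W_{c'},W_c)$.
\end{prop}
\begin{proof}
Choose signs so that $\rho_c=1$ in (\ref{rho}). Replacing $y_c$ by its asymptotic series, we then have
\begin{equation}\label{borel}
\hbar^{N/2}e^{-u_c/\hbar}\,\Phi_c[1](-\hbar)=\big(\Upsilon(-\hbar),\hbar^{N/2}y_c\big).
\end{equation}
Apply the Borel transform $e^{-u_c/\hbar}\hbar^{\nu}\mapsto(\lambda-u_c)^{\nu-1}/\Gamma(\nu)$. For a suitable orientation, and up to a constant independent of $c$, the transform $\Pi_c$ of the left-hand side is the period $\int_{\delta_c(\lambda)}\omega/\di F$. Recall that $N=2m+1$ is odd. The Picard-Lefschetz formula (\cite{AGV}) says that the monodromy around $u_{c'}$ is
$$\Pi_c\mapsto\Pi_c-(-1)^m(\delta_c\cdot\delta_{c'})\,\Pi_{c'} .$$
The transform $\check y_c$ of $\hbar^{N/2}y_c$ converges, and it is a flat section of the second structure connection. By \cite{BJL},\cite{D2},\cite{CM}, its continuation along our paths to a neighbourhood of $u_{c'}$ is
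\begin{equation}\label{refl}
\check y_c=\tfrac12\big(\chi(W_c,W_{c'})+\chi(W_{c'},W_c)\big)\,\check y_{c'}+\text{holomorphic}.
\end{equation}

Both transforms converge locally uniformly on $M\setminus\Sigma$. By (\ref{unitary}) and (\ref{rho}), we get $|\Theta_k|\le C^{k+1}k!$ locally uniformly there. The $\Theta_k$ are holomorphic on $M$, so the maximum principle, on small discs whose boundary avoids $\Sigma$, extends this bound across $\Sigma$. Hence
$$\theta(\lambda)=\sum_{k\ge1}(-1)^k\Upsilon_k\frac{\lambda^{k-1}}{(k-1)!}$$
has a radius of convergence bounded below, uniformly for $t$ near $0$. We may assume that it exceeds $2\delta$. Then (\ref{borel}) becomes
$$\Pi_c(\lambda)=(\Upsilon_0,\check y_c(\lambda))+\int_{u_c}^\lambda\big(\theta(\lambda-\lambda'),\check y_c(\lambda')\big)\,\di\lambda',$$
and this identity continues along any path in the disc that avoids the critical values. Near $u_{c'}$, moving the lower limit to $u_{c'}$ changes the integral by a holomorphic function. So (\ref{refl}) also holds for the $\Pi_c$. Since $\Pi_{c'}$ is nonzero and changes sign around $u_{c'}$, comparison with the Picard-Lefschetz formula gives the result.
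\end{proof}

\end{document}
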